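\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\parskip \medskipamount

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}[theorem]{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\rr}{\mathrm r}
\newcommand{\Ind}[1]{\mathbf 1\{#1\}}
\newcommand{\ek}{(2_k^{\mathrm e})}
\newcommand{\vk}{(2_k^{\mathrm v})}
\newcommand{\ekk}{(3_k^{\mathrm e})}
\newcommand{\vkk}{(3_k^{\mathrm v})}
\newcommand{\sk}{(3_k^{*})}
\renewcommand{\epsilon}{\varepsilon}

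\begin{document}

\title{Recurrence criteria for non-backtracking random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an infinite connected locally finite graph. We show that the non-backtracking random walk on $G$ is governed by the electrical network in which the edge $\{x,y\}$ has resistance $1-1/\deg x-1/\deg y$. This gives a necessary and sufficient condition for its recurrence. We also give such a condition for the walk which avoids its last $k$ edges, whenever that walk cannot get stuck. Neither result requires bounded degrees or short cycles. In contrast, the walk which avoids its last $k$ vertices can have positive speed on a recurrent Cayley graph, and can be recurrent on a transient graph of bounded degree, though never on a transient vertex-transitive graph. These results answer three questions of Hermon.
\end{abstract}

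\paragraph*{Keywords:}
{\small Non-backtracking random walk, recurrence, transience, effective resistance.}

\section{Introduction}

This paper is about the recurrence of random walks which are forbidden to reuse their last $k$ edges, or their last $k$ vertices. Following Hermon \cite{hermon} we call them the edge and the vertex $k$\emph{-NBRW}. For $k=1$ both are the usual non-backtracking random walk (\textbf{NBRW}). We ask when they have the same type as the simple random walk (\textbf{SRW}).

Kempton \cite{kempton} settled this for the NBRW on $\Z^d$. The main theorem of \cite{hermon} treats graphs of bounded degree. It states that transience passes from the SRW to the NBRW, and that recurrence does too if short cycles are dense. It also gives the equivalence for an edge $k$-NBRW which cannot get stuck and is uniformly irreducible, and one implication for such a vertex $k$-NBRW on a vertex-transitive graph. Regular graphs (for $k=1$) and Abelian Cayley graphs are treated there as well.

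Hermon asked whether for $k=1$ it suffices, in place of short cycles, to exclude long paths of degree two vertices. Jung and Markowsky \cite{JM} confirmed this for subdivisions of regular and of biregular graphs. More recently, Avena, Bet, Schroeder and Stegehuis \cite{node2vec} adapted the method of \cite{hermon} to node2vec walks. When backtracking is forbidden they too assume bounded degrees and dense short cycles. We are not aware of other progress on the questions of \cite{hermon}.

Cycles are needed in \cite{hermon,node2vec} because the walk has to be able to turn around quickly, which on a tree without leaves it can never do. We replace this requirement by an inequality between Dirichlet forms. For that it is enough that the memory of the walk can be turned around by sliding it \emph{both forwards and backwards}, as in a three-point turn. Where even this is impossible, we show that the walk is swept through the graph as through a wire of zero resistance. Together the two facts yield exact criteria.

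\subsection{Basic definitions}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph, and $B(x,R)$ is the ball of radius $R$ around $x$. A \emph{path} of length $n$ is a sequence $\gamma=(\gamma_0,\ldots,\gamma_n)$ with $\gamma_{i-1}\sim\gamma_i$ for all $i$. Its reversal is $\gamma^{\rr}$, and $\PP_n$ is the set of paths of length $n$. A \emph{trail} is a path with distinct (undirected) edges, and it is \emph{closed} if $\gamma_0=\gamma_n$. A \emph{ray} is an infinite path with distinct vertices. A $k$\emph{-tripod} consists of three edge-disjoint trails of length $k$ with a common first vertex, its center.

The edge $k$-NBRW $(X_t)$ leaves $X_t$ along an edge chosen uniformly among those not crossed in its last $k$ steps. The vertex $k$-NBRW moves to a uniform neighbor outside $\{X_{t-k},\ldots,X_t\}$. If there is no legal move the walk is \emph{stuck}, and takes an SRW step. In both cases the \emph{states} $(X_{t-k},\ldots,X_t)$ form a Markov chain on $\PP_k$. We call a walk \emph{recurrent} if, however it is started, it a.s.\ visits every vertex infinitely often. We call it \emph{transient} if, however it is started, it a.s.\ visits every vertex finitely often.

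For $Z\subseteq E$ let $G/Z$ be the multigraph obtained by contracting the edges of $Z$. We call $G/Z$ \emph{recurrent} if all components of $(V,Z)$ are finite and the SRW on $G/Z$ is recurrent.

\subsection{Our results}

We begin with a list of conditions. The first three items keep their labels from \cite{hermon}.
\begin{itemize}
\item[$(1)$] The self-avoiding paths made of degree two vertices have bounded length.
\item[$\ek$] For some $R$, the edge $k$-NBRW can pass within $R$ steps from any trail of length $k$ to any other which shares a vertex with it. Condition $\vk$ is the same for the vertex $k$-NBRW and self-avoiding paths.
\item[$\ekk$] The edge $k$-NBRW is never stuck. Condition $\vkk$ is the same for the vertex $k$-NBRW.
\item[$(1_k)$] For some $R$, each ball of radius $R$ contains a $k$-tripod or a closed trail of length at least $k$.
\item[$\sk$] At the last vertex of every trail of length $k+1$ there is an edge which is not one of the last $k$ edges of the trail.
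\end{itemize}

A \emph{unit flow} from $o\in V$ is an antisymmetric function $\theta$ on directed edges with $\sum_{y\sim x}\theta(x,y)=\Ind{x=o}$ for all $x$. Put
\begin{equation}\label{e:r}
r_{\{x,y\}}:=1-\frac1{\deg x}-\frac1{\deg y},\qquad
\mathcal R(o):=\inf_{\theta}\sum_{e\in E}r_e\,\theta(e)^2,
\end{equation}
where the infimum is over unit flows from $o$. The resistance $r_e$ is negative only if $e$ contains a leaf. This is harmless, since then $|\theta(e)|$ is prescribed: it is $1$ if the leaf is $o$, and $0$ otherwise.

\begin{maintheorem}\label{thm:one}
Let $Z$ be the set of edges of $G$ with both endpoints of degree two.
\begin{itemize}
\item[(i)] The NBRW on $G$ is recurrent if $G/Z$ is recurrent, and is transient otherwise.
\item[(ii)] Transience of the SRW implies that of the NBRW. Under condition $(1)$ the two walks have the same type.
\item[(iii)] If no ray consists of degree two vertices, then the NBRW started from any $o\in V$ satisfies
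\[\E_o\big|\{t\ge0:X_t=o\}\big|=\frac1{\deg o}+\deg(o)\,\mathcal R(o).\]
\end{itemize}
\end{maintheorem}

Part (ii) answers \cite[Question 1.11]{hermon} affirmatively, even without the degree bound assumed there. It contains Parts (i) and (ii) of \cite[Theorem 1]{hermon}.

We turn to general $k$. Condition $\sk$ follows from $\ekk$. Under $\sk$ we take the state space of the edge $k$-NBRW to be the set $\Omega$ of length $k$ segments of trails of length $k+1$. A walk started from a vertex lies in $\Omega$ from time $k$ on, unless it is stuck by that time. Call a vertex $x$ \emph{$R$-narrow} if $B(x,R)$ contains neither a $k$-tripod nor a closed trail of length at least $k$. Let $Z_{k,R}$ be the set of edges with both endpoints $R$-narrow.

\begin{maintheorem}\label{thm:edge}
Let $k\ge1$ and assume that $G$ satisfies condition $\sk$.
\begin{itemize}
\item[(i)] Fix any integer $R\ge10k$. The edge $k$-NBRW is recurrent if $G/Z_{k,R}$ is recurrent, and is transient otherwise.
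\item[(ii)] Transience of the SRW implies that of the edge $k$-NBRW. Under condition $(1_k)$ the two walks have the same type.
\end{itemize}
\end{maintheorem}

This contains Part (iii) of \cite[Theorem 1]{hermon}; see Remark \ref{r:conditions}. The next theorem removes the hypotheses $\vk$ and $\vkk$ from the remaining Part (iv). Recall that $G$ is \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$.

\begin{maintheorem}\label{thm:transitive}
If $G$ is quasi-transitive and the SRW on $G$ is transient, then the edge and the vertex $k$-NBRWs are transient for every $k$.
\end{maintheorem}

For the vertex walk the converse is false, and quasi-transitivity cannot be dropped.

\begin{maintheorem}\label{thm:counter}
For each $k\ge2$ there are graphs of bounded degree, satisfying $\vk$ and $\vkk$, of each of the following kinds.
\begin{itemize}
\item[(i)] The SRW is recurrent, while the vertex $k$-NBRW has positive speed. For $k\ge3$ the graph can be taken to be a Cayley graph.
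\item[(ii)] The SRW is transient, while the vertex $k$-NBRW is recurrent.
\end{itemize}
\end{maintheorem}

Question 1.9 of \cite{hermon} asks whether $\vk$ and $\vkk$ force the two walks to have the same type. Question 1.10 asks whether the equivalence proved there for Abelian Cayley graphs extends to vertex-transitive graphs. By Theorem \ref{thm:counter} both answers are negative.

\subsection{Remarks and open problems}

\begin{remark}\label{r:conditions}
Call a path \emph{admissible} if any $k+1$ consecutive edges of it are distinct. An admissible path which is not a trail contains a closed trail of length at least $k$. Indeed, if its edges satisfy $e_i=e_j$ with $j-i>0$ minimal, then $j-i>k$, and one of $e_i,\ldots,e_{j-1}$ and $e_{i+1},\ldots,e_{j-1}$ is a closed trail. Applying this to a trajectory from a state to its reversal shows that $\ek$ and $\ekk$ imply $(1_k)$. Unlike $\ek$, condition $(1_k)$ holds on all trees of minimal degree at least three.

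Condition $\sk$ holds for every $k$ if all degrees are even. To see this, consider the last $k$ edges of a trail of length $k+1$. If they form a closed trail then the first edge is available. Otherwise an odd number of them meet the last vertex.
\end{remark}

\begin{example}
Attach a triangle to each vertex of $\Z$. All degrees are even and the SRW is recurrent. For $k\le3$ condition $(1_k)$ holds, so the edge $k$-NBRW is recurrent. For $k\ge4$ every vertex is $R$-narrow for every $R$, so the walk is transient. Thus $(1_k)$ cannot be replaced by $(1)$ in Theorem \ref{thm:edge}.
\end{example}

We have no criterion for edge walks when $\sk$ fails, and do not settle the following case.

\begin{open}
Is the edge $k$-NBRW recurrent on every recurrent vertex-transitive graph of odd degree?
\end{open}

\subsection{Organization of the paper}

Section \ref{s:Markov} collects facts about Markov chains. In \S\ref{s:overview} we outline the method and prove Theorem \ref{thm:one}. Sections \ref{s:pi}--\ref{s:comparison} develop the tools for the edge $k$-NBRW. Theorems \ref{thm:edge}, \ref{thm:transitive} and \ref{thm:counter} are proved in \S\ref{s:edge}, \S\ref{s:transitive} and \S\ref{s:counter}. Two technical proofs are deferred to the appendix.

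\section{Some facts about Markov chains}\label{s:Markov}

Let $P$ be a transition kernel, not necessarily irreducible, with a positive stationary measure $\pi$. Suppose that each state has finitely many predecessors and successors. For finitely supported $f$ let
\[\EE(f):=\langle f,(I-P)f\rangle_\pi=\frac12\sum_{a,b}\pi(a)P(a,b)(f(a)-f(b))^2\le 2\|f\|_\pi^2.\]
Stationarity and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:isteps}
\sum_{a,b}\pi(a)P^i(a,b)(f(a)-f(b))^2\le2i^2\EE(f).
\end{equation}
Write $T$ and $T^+$ for hitting and return times. For a state $a_*$ and a finite set $\Lambda\ni a_*$ put
\[h_\Lambda(a):=\Pr_a[T_{a_*}<T_{\Lambda^c}],\qquad
\kappa_\Lambda:=\pi(a_*)\big(1-\Pr_{a_*}[T^+_{a_*}<T_{\Lambda^c}]\big).\]
Since $h_\Lambda$ is harmonic on $\Lambda\setminus\{a_*\}$, for every $\phi$ supported in $\Lambda$ we have
\begin{equation}\label{e:kappa}
\langle\phi,(I-P)h_\Lambda\rangle_\pi=\phi(a_*)\kappa_\Lambda,\qquad\text{and in particular}\quad\EE(h_\Lambda)=\kappa_\Lambda.
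\end{equation}
As $\Lambda$ increases to the whole space, $\kappa_\Lambda$ decreases to $\pi(a_*)\Pr_{a_*}[T^+_{a_*}=\infty]$.

For $F:V\to\R$ let $\DD(F):=\sum_{\{x,y\}\in E}(F(x)-F(y))^2$.

\begin{fact}\label{f:dirichlet}
Fix $o\in V$ and $Z\subseteq E$. Then $G/Z$ is recurrent iff there are finitely supported $F_n:V\to\R$, constant across every edge of $Z$, with $F_n(o)=1$ and $\DD(F_n)\to0$. In particular, if $G/Z$ is recurrent then so is the SRW on $G$.
\end{fact}

Such $F_n$ tend to $1$ pointwise, which rules out infinite components of $(V,Z)$. The rest is Dirichlet's principle \cite[Ch.~2]{lyons}. We also use the fact that the SRW on a connected locally finite multigraph is transient iff there is a square-summable unit flow \cite[Ch.~2]{lyons}.

\begin{lemma}\label{l:cover}
Let $\CC\subseteq\PP_k$ be a recurrent class of the edge or the vertex $k$-NBRW. Then every vertex of $G$ is the last vertex of a state in $\CC$.
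\end{lemma}
\begin{proof}
Let $U$ be the set of last vertices of states in $\CC$. Each state in $\CC$ has a predecessor in $\CC$, so all its vertices lie in $U$. If some $y\notin U$ were adjacent to some $x\in U$, the step to $y$ would be legal from a state of $\CC$ ending at $x$. As $\CC$ is closed, $U=V$.
\end{proof}

In particular no recurrent class is finite, so exit times from finite sets have finite means.

\section{An outline of the method and the case $k=1$}\label{s:overview}

For $k=1$ the expected net number of crossings of an edge obeys Ohm's law exactly. The computation eliminates edge variables in favor of vertex variables, as in the weighted Ihara--Bass formulas of \cite{ihara,WF}.

For $k>1$ we work with inequalities. We use the symmetry under path reversal exploited in \cite{hermon} to bound $\langle\phi,(I-P)h\rangle_\pi$ by Dirichlet forms, for test functions $\phi$ which do not vary in the narrow part of $G$. This is a restricted form of the sector condition, which Gaudilli\`ere and Landim \cite{GL} showed to transfer recurrence from the additive symmetrization of a chain to the chain itself. For the converse we show that harmonic functions do not vary along trajectories in the narrow part, and argue by extremal length \cite{duffin}.

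\begin{proof}[Proof of Theorem \ref{thm:one}]
We first prove (iii). Let $A\ni o$ be finite, and run the NBRW from $o$ until it steps out of $A$. Let $m(x,y)$ be the expected number of steps from $x$ to $y$, and $g_A(x)$ the expected number of visits to $x\in A$. Put
\[\theta_A(x,y):=m(x,y)-m(y,x),\qquad U_A(x):=\frac1{\deg x}\Big(g_A(x)-\frac{\Ind{x=o}}{\deg o}\Big)\quad(x\in A),\]
and $U_A:=0$ off $A$. The net outflow of $\theta_A$ at $x\in A$ is $\Ind{x=o}$.

A step from $x\in A$ to $y$ is either the first step, or follows an arrival at $x$ from a neighbor other than $y$. So if $\deg x\ge2$,
\[m(x,y)=\frac{\Ind{x=o}}{\deg x}+\frac{g_A(x)-\Ind{x=o}-m(y,x)}{\deg x-1}.\]
This says that $(\deg x-1)m(x,y)+m(y,x)=\deg(x)U_A(x)$, which is also true when $\deg x=1$. Equivalently, $U_A(x)=m(x,y)-\theta_A(x,y)/\deg x$. Subtracting the same identity at $y$, or using $m(y,x)=0$ if $y\notin A$, we obtain
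\begin{equation}\label{e:ohm}
U_A(x)-U_A(y)=r^A_{\{x,y\}}\theta_A(x,y),\qquad
r^A_{\{x,y\}}:=\begin{cases}r_{\{x,y\}}&x,y\in A,\\ 1-1/\deg x&x\in A,\ y\notin A.\end{cases}
\end{equation}

Every edge which is not in $Z$ and contains no leaf has $r_e\in[1/6,1)$. By the assumption of (iii) the remaining edges form finite components. So we may exhaust $V$ by sets $A$ whose boundary edges all have $r_e\ge1/6$. On these edges $r_e\le r_e^A\le6r_e$.

Let $\theta$ be antisymmetric with net outflow $\Ind{x=o}$ at each $x\in A$. Summation by parts in \eqref{e:ohm} gives $\sum r_e^A\theta_A(e)\theta(e)=U_A(o)$, where we sum over edges meeting $A$. This applies also to $\theta=\theta_A$. Since $\theta=\theta_A$ on the edges of negative resistance,
\[\sum r^A_e\theta(e)^2=U_A(o)+\sum r_e^A(\theta(e)-\theta_A(e))^2\ge U_A(o).\]
If $\theta$ is a unit flow with $\sum_e r_e\theta(e)^2<\infty$, the contribution of the boundary edges to the left side vanishes as $A\uparrow V$. Hence the increasing limit of $U_A(o)$ is at most $\mathcal R(o)$.

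Conversely, suppose that this limit is finite. We have $\sum_e r_e\theta_A(e)^2\le U_A(o)$, so $\theta_A(e)$ stays bounded for each $e\notin Z$. By flow conservation along the finite paths formed by $Z$, the same holds for $e\in Z$. A subsequential limit is a unit flow, and Fatou's lemma gives $\mathcal R(o)\le\lim U_A(o)$. As $g_A(o)=1/\deg o+\deg(o)U_A(o)$, this proves (iii).

We now prove (i). The kernel of the NBRW on directed edges satisfies $P(a,b)=P(b^\rr,a^\rr)$. So the set of recurrent states is closed under reversal, as well as under transitions. Since $G$ is connected, either all states are recurrent or none is. By Lemma \ref{l:cover} the walk is accordingly recurrent or transient. If some ray consists of degree two vertices, its outward edges are transient states and $G/Z$ is not recurrent. Otherwise the components of $(V,Z)$ are finite paths, and unit flows on $G/Z$ extend to unit flows on $G$. Thus $\mathcal R(o)=\infty$ iff $G/Z$ is recurrent, and (i) follows from (iii).

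The first claim of (ii) follows from (i) and Fact \ref{f:dirichlet}. For the second, consider a maximal path of degree two vertices which avoids $o$. A unit flow has the same absolute value on its edges as on the two edges leaving it, and each edge outside $Z$ leaves at most one such path. So under $(1)$, a unit flow which is square-summable off $Z$ is square-summable.
\end{proof}

\section{A stationary measure for the edge $k$-NBRW}\label{s:pi}

In \S\ref{s:pi}--\S\ref{s:edge} we assume $\sk$, and $P$ is the kernel of the edge $k$-NBRW on $\Omega$. Constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $k$.

Let $\TT$ be the set of trails of length $k+1$. For $\gamma\in\TT$ put $\gamma^-:=(\gamma_0,\ldots,\gamma_k)$ and $\gamma^+:=(\gamma_1,\ldots,\gamma_{k+1})$. The set $\Omega$ is closed under reversal, and by $\sk$ each of its elements extends at either end to an element of $\TT$. The transitions of $P$ are exactly the pairs $(\gamma^-,\gamma^+)$.

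For a trail $\gamma$ of length $n$ let $j_v(\gamma):=|\{0<i<n:\gamma_i=v\}|$, which is at most $\frac12\deg v$. Put
\[w(\gamma):=\prod_{v\in V}\prod_{s=1}^{j_v(\gamma)}\frac1{\deg v-2s+1},\qquad
\pi(a):=\sum_{\gamma\in\TT:\,\gamma^-=a}w(\gamma)\quad(a\in\Omega).\]
Clearly $w(\gamma)=w(\gamma^\rr)$. The symmetry in the next lemma is taken from \cite[\S7]{hermon}. We include a proof because our hypothesis is weaker, and because our weights, which charge two edges to each passage through a vertex, differ from those in the arXiv version of that paper.

\begin{lemma}\label{l:pi}
For $\gamma\in\TT$ and $a\in\Omega$ we have $\pi(\gamma^-)P(\gamma^-,\gamma^+)=w(\gamma)$, $\pi(a)=\pi(a^\rr)$ and $w(a)/2\le\pi(a)\le w(a)$. Consequently $\pi(a)P(a,b)=\pi(b)P(b^\rr,a^\rr)$, and $\pi$ is stationary.
\end{lemma}
\begin{proof}
Let $n\ge1$ be the number of $\gamma\in\TT$ with $\gamma^-=a$, and let $j:=j_{a_k}(a)$. Each of these $\gamma$ has weight $w(a)/(\deg a_k-2j-1)$, which gives the first identity. If $a$ is not closed, then $n=\deg a_k-2j-1$ and $\pi(a)=w(a)$. If $a$ is closed, then $n=\deg a_k-2j-2$ and $\pi(a)=w(a)n/(n+1)$. Both expressions are unchanged by reversal. The relation between $P(a,b)$ and $P(b^\rr,a^\rr)$ follows, and summing it over $a$ gives stationarity.
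\end{proof}

For a path $\sigma$ of length $n\ge1$ let $q(\sigma):=\prod_{0<i<n}1/\deg\sigma_i$. The sum of $q$ over all paths of a given length which begin with $\sigma$ equals $q(\sigma)$. As $\max(1,d-2k)\ge d/(2k+1)$,
\begin{equation}\label{e:q}
w(\gamma)\asymp q(\gamma)\quad(\gamma\in\TT),\qquad \pi(a)\asymp q(a)\quad(a\in\Omega).
\end{equation}

For $f:\Omega\to\R$ write $f^\rr(a):=f(a^\rr)$ and $\nabla f(\gamma):=f(\gamma^+)-f(\gamma^-)$. Then
\[\EE(f)=\frac12\sum_{\gamma\in\TT}w(\gamma)\nabla f(\gamma)^2=\EE(f^\rr).\]
We call $f$ \emph{even} if $f^\rr=f$, and \emph{odd} if $f^\rr=-f$.

\begin{lemma}\label{l:parts}
If $f$ and $\phi$ are finitely supported and $\phi$ is even, then
\[\langle\phi,(I-P)f\rangle_\pi=\frac12\sum_{\gamma\in\TT}w(\gamma)\,\nabla\phi(\gamma)\,\big[\nabla f(\gamma)+(f-f^\rr)(\gamma^-)\big].\]
\end{lemma}
\begin{proof}
By stationarity the left side equals $\sum_\gamma w(\gamma)f(\gamma^+)\nabla\phi(\gamma)$. Substituting $\gamma^\rr$ for $\gamma$ turns this into $-\sum_\gamma w(\gamma)f^\rr(\gamma^-)\nabla\phi(\gamma)$. Average the two expressions.
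\end{proof}

\section{Turning a trail around}\label{s:geometry}

A \emph{forward move} replaces $\gamma^-$ by $\gamma^+$ for some $\gamma\in\TT$, and a \emph{backward move} does the opposite. Let $\delta(a,b)$ be the least number of moves of either kind which lead from $a$ to $b$. Note that $\delta(a,b)=\delta(b,a)=\delta(a^\rr,b^\rr)$.

\begin{lemma}\label{l:connect}
If $a,b\in\Omega$ lie in $B(x,s)$, then $\min\{\delta(a,b),\delta(a,b^\rr)\}\le6k+4s+2$.
\end{lemma}
\begin{proof}
Take a geodesic ray from $x$, and let $\rho$ be its segment of length $2k$ which starts at distance $s+1$ from $x$. It suffices to bring $a$ to the first $k$ steps of $\rho$, up to reversal, in $3k+2s+1$ moves.

Let $m\in[1,2s+1]$ be the distance from $a$ to $\rho$, attained at $a_i$. Make backward moves until one of the two ends of the current state is at distance $m$ from $\rho$. This takes at most $k-i$ moves, and no vertex at distance less than $m$ is acquired meanwhile. Reversing if necessary, assume that this end is the last vertex. Append a shortest path to $\rho$, followed by $k$ steps along $\rho$ in a direction in which there is room. Every appended edge has an endpoint at distance less than $m$ from $\rho$, so the result is a trail. Sliding along it takes $m+k$ moves and ends inside $\rho$. At most $k$ further moves finish the task.
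\end{proof}

For $k=1$ the use of a tripod in the next proof appears in \cite[\S5]{hermon}.

\begin{lemma}\label{l:turn}
Let $R\ge1$. There is $L=L(k,R)$ such that if $x$ is not $R$-narrow, then $\delta(a,a^\rr)\le L$ for every $a\in\Omega$ lying in $B(x,k+1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:connect} it suffices to find one $\alpha\in\Omega$ lying in $B(x,R+k)$ with $\delta(\alpha,\alpha^\rr)\le3k$. If $\alpha,\beta,\sigma$ are the legs of a $k$-tripod, then consecutive terms of $\alpha,\beta^\rr,\sigma,\alpha^\rr$ are at most $k$ moves apart, as required.

Suppose instead that $B(x,R)$ contains a closed trail $c$ of length $\ell\ge k$. Following a ray after its last visit to $c$, we find $\alpha\in\Omega$ which meets $c$ only in its first vertex. Start $c$ at that vertex. If $\ell\ge2k$, then $\alpha$ is a leg of a $k$-tripod. Otherwise the admissible path $\alpha^\rr c\,\alpha$ shows that $\delta(\alpha^\rr,\alpha)\le\ell+k\le3k$.
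\end{proof}

\begin{lemma}\label{l:narrow}
\begin{itemize}
\item[(i)] Let $x$ be $4k$-narrow, and let $h:\Omega\to\R$ satisfy $Ph=h$ at all states lying in $B(x,4k)$. Then $\nabla h(\gamma)=0$ for every $\gamma\in\TT$ with $\gamma_0=x$.
\item[(ii)] If some ray consists of $4k$-narrow vertices, then some state is transient.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x$ be $4k$-narrow. Suppose that three edge-disjoint self-avoiding paths lead from $B(x,k+1)$ to the complement of $B(x,2k)$. We may assume that they meet these sets only at their ends. Each has length at least $k$. Joining their first vertices to their median in a spanning tree of $B(x,k+1)$, and truncating, produces a $k$-tripod in $B(x,2k+1)$. This is impossible. So by Menger's theorem there is a set $W$ with
\[B(x,k+1)\subseteq W\subseteq B(x,2k)\]
which has at most two boundary edges. Moreover, by Remark \ref{r:conditions} every admissible path in $B(x,4k)$ is a trail.

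Let $a\in\Omega$ start at $x$. Extend $a$ backwards, admissibly, until it first leaves $W$. This must happen, since the extension is a trail. Fix this past, and let $e'$ be the boundary edge it uses. Any trajectory of the walk from $a$, joined to this past, is admissible, so it is a trail for as long as it stays in $B(x,4k)$. Therefore the walk leaves $W$ within a bounded time, and does so through the other boundary edge $e$. During the next $k$ steps it stays in $B(x,3k+1)$, and it cannot re-enter $W$ because both boundary edges have been used. The remembered edges which precede $e$ have both ends in $W$, so they do not affect these steps, after which they are forgotten. We conclude:
\begin{itemize}
\item[$(*)$] The walk from $a$ leaves $W$ through $e$, and the law of the sequence of vertices visited from then on does not depend on the route by which it reached $e$.
\end{itemize}

For (i) take $a=\gamma^-$, and note that $\gamma$ lies in $W$. By $(*)$, the state reached $k-1$ steps after crossing $e$ has the same law from $\gamma^-$ as from $\gamma^+$. Optional stopping gives $h(\gamma^-)=h(\gamma^+)$.

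For (ii) let $\eta$ be the ray, and put $\eta^{(i)}:=(\eta_i,\ldots,\eta_{i+k})\in\Omega$. One possible route from $\eta^{(i)}$ follows $\eta$. So by $(*)$ there is $j>i$ such that the walk from $\eta^{(i)}$ spends a finite time in $B(\eta_i,2k+1)$ and then continues as the walk from $\eta^{(j)}$. Iterating, we see that it visits each vertex finitely often.
\end{proof}

\section{Comparison of Dirichlet forms}\label{s:comparison}

If the degrees are bounded then so are the weights $w$ and $\pi$, from above and below, and the estimates we need are routine. In general we use the fact that at a vertex of large degree the past of the walk hardly restricts its future. Let $\Omega_v:=\{a\in\Omega:a_0=v\}$. By \eqref{e:q} we have $\pi(\Omega_v)\lesssim\deg v$. Call $v$ \emph{heavy} if $\deg v\ge12k^2(k+1)^k$, and \emph{light} otherwise. The following lemma is proved in \S\ref{s:heavy}.

\begin{lemma}\label{l:heavy}
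Let $v$ be heavy and let $Y$ be a set of at most $2k$ edges. The states in $\Omega_v$ which use no edge of $Y$ have total $\pi$-measure $\gtrsim\deg v$. In particular, $v$ is the center of a $k$-tripod.
\end{lemma}

For $f:\Omega\to\R$ let $\bar f(v)$ be the $\pi$-average of $f$ over $\Omega_v$. Let $\Omega^{\mathrm h}$ be the set of states which contain a heavy vertex. For $a\in\Omega^{\mathrm h}$ put $\tilde f(a):=\bar f(v)$, where $v$ is the first heavy vertex of $a$. For other $a$ put $\tilde f(a):=f(a)$. Finally, for $e\in E$ let
\[\ell_f(e):=\max\big\{|\nabla\tilde f(\gamma)|:\gamma\in\TT,\ \{\gamma_0,\gamma_1\}=e\big\}\qquad(\max\emptyset:=0).\]

\begin{lemma}\label{l:forms}
Let $f:\Omega\to\R$ be finitely supported.
\begin{itemize}
\item[(i)] We have $\sum_{e\in E}\ell_f(e)^2\lesssim\EE(f)$.
\item[(ii)] If $f$ is odd, then $\sum_{a:\,\delta(a,a^\rr)\le L}\pi(a)f(a)^2\le C(k,L)\,\EE(f)$ for every $L$.
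\end{itemize}
\end{lemma}
\begin{proof}
We first control $f$ on $\Omega^{\mathrm h}$. For $a,c\in\Omega_v$ write $a\perp c$ if they share no edge. In that case $c^\rr a$ is a trail, so $P^k(c^\rr,a)\ge q(a)/\deg v$. By \eqref{e:isteps} and \eqref{e:q}, the quantities
\[I_v:=\frac1{\deg v}\sum_{a,c\in\Omega_v:\,a\perp c}\pi(a)\pi(c)\big(f(a)-f(c^\rr)\big)^2\]
satisfy $\sum_vI_v\lesssim\EE(f)$. Let $v$ be heavy. Lemma \ref{l:heavy} gives, for all $a,b\in\Omega_v$,
\[(f(a)-f(b))^2\lesssim\frac1{\deg v}\sum_{c\perp a,\ c\perp b}\pi(c)\Big[(f(a)-f(c^\rr))^2+(f(b)-f(c^\rr))^2\Big].\]
Multiplying by $\pi(a)\pi(b)/\pi(\Omega_v)$ and summing yields
\begin{equation}\label{e:var}
\sum_{a\in\Omega_v}\pi(a)(f(a)-\bar f(v))^2\lesssim I_v.
\end{equation}
For $0\le i\le k$, the chain started from $a$ is in $\Omega_{a_i}$ at time $i$. So \eqref{e:var}, \eqref{e:isteps} and stationarity give
\begin{equation}\label{e:vari}
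\sum_{a:\,a_i\text{ heavy}}\pi(a)(f(a)-\bar f(a_i))^2\lesssim\EE(f),\qquad \pi\{a:a_i=v\}=\pi(\Omega_v).
\end{equation}
In particular $\|f-\tilde f\|_\pi^2\lesssim\EE(f)$, whence $\EE(\tilde f)\lesssim\EE(f)$.

We now prove (i). Given $\gamma\in\TT$, let $\sigma$ be its initial segment up to the first heavy vertex among $\gamma_1,\ldots,\gamma_k$, or $\sigma:=\gamma$ if there is none. Then $\nabla\tilde f$ takes the same value on all elements of $\TT$ which begin with $\sigma$, and $q(\sigma)\gtrsim1$.

We claim that these elements have total weight $\gtrsim1$. This is clear if $\sigma=\gamma$. Otherwise $\sigma$ ends at a heavy vertex $v$. Each $a\in\Omega_v$ which avoids the edges of $\sigma$ gives a trail $\sigma a$ with $q(\sigma a)=q(\sigma)q(a)/\deg v$. By Lemma \ref{l:heavy} these values have sum $\gtrsim1$. Passing to the set of initial segments of length $k+1$ does not decrease the sum of $q$, so the claim follows from \eqref{e:q}. Hence
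\[\ell_f(e)^2\lesssim\sum_{\gamma:\,\{\gamma_0,\gamma_1\}=e}w(\gamma)\nabla\tilde f(\gamma)^2,\]
and summing over $e$ gives (i).

We turn to (ii). For odd $f$, heavy $v$ and $a,c\in\Omega_v$,
\[2\bar f(v)=(f(a)-f(c^\rr))-(f(a)-\bar f(v))-(f(c)-\bar f(v)).\]
Square this, multiply by $\pi(a)\pi(c)/\deg v$, and sum over $a\perp c$. By Lemma \ref{l:heavy} and \eqref{e:var} we get $\deg(v)\bar f(v)^2\lesssim I_v$. With \eqref{e:vari} this gives
\begin{equation}\label{e:oddheavy}
\sum_{a\in\Omega^{\mathrm h}}\pi(a)f(a)^2\lesssim\EE(f).
\end{equation}
Now let $a\notin\Omega^{\mathrm h}$ satisfy $\delta(a,a^\rr)\le L$. Follow a shortest sequence of moves from $a$ to $a^\rr$, stopping at the first state $b\in\Omega^{\mathrm h}$ if there is one. Then
\[|f(a)|\le\sum_\gamma|\nabla f(\gamma)|+|f(b)|,\]
where $\gamma$ runs over the at most $L$ moves made. If there is no such $b$ the last term may be omitted, because $2f(a)=f(a)-f(a^\rr)$. The interior vertices of $b$ and of these $\gamma$ are light, so $\pi(b)\gtrsim1$ and $w(\gamma)\gtrsim1$, while $\pi(a)\le1$. Each $\gamma$ or $b$ arises from a number of states $a$ which is bounded in terms of $k$ and $L$. Indeed, every vertex of $a$ is joined to it by a path of light vertices of length at most $L+k$. Squaring, summing over $a$ and using \eqref{e:oddheavy} proves (ii).
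\end{proof}

\section{Proof of Theorem \ref{thm:edge}}\label{s:edge}

Part (ii) follows from Part (i) and Fact \ref{f:dirichlet}, since under $(1_k)$ the set $Z_{k,R}$ is empty for large $R$. To prove Part (i), fix $R\ge10k$ and write $Z:=Z_{k,R}$.

By Lemma \ref{l:pi} we have $P^n(a,a)=P^n(a^\rr,a^\rr)$. So the set of recurrent states is closed under reversal and under forward moves, and therefore also under backward moves. By Lemma \ref{l:connect} it is either $\Omega$ or empty. By Lemma \ref{l:cover} the walk is accordingly recurrent or transient. Fix $a_*\in\Omega$ and let $o$ be its first vertex. It remains to show that $a_*$ is recurrent iff $G/Z$ is recurrent.

\subsection{From the contracted graph to the walk}

Suppose that $G/Z$ is recurrent, and take $F_n$ as in Fact \ref{f:dirichlet}. The function $\phi_n(a):=F_n(a_0)+F_n(a_k)$ is even and finitely supported, and $\phi_n(a_*)\to2$. We have
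\[\nabla\phi_n(\gamma)=F_n(\gamma_1)-F_n(\gamma_0)+F_n(\gamma_{k+1})-F_n(\gamma_k).\]
By \eqref{e:q}, the elements of $\TT$ with a given first edge, or a given last edge, have total weight $\lesssim1$. Thus $\EE(\phi_n)\lesssim\DD(F_n)\to0$. Moreover, if $\nabla\phi_n(\gamma)\ne0$ then some vertex of $\gamma$ is not $R$-narrow, and so $\delta(\gamma^-,(\gamma^-)^\rr)\le L$ by Lemma \ref{l:turn}.

Let $\Lambda$ be a finite set containing $a_*$ and the support of $\phi_n$, and let $h:=h_\Lambda$. Apply the Cauchy--Schwarz inequality in Lemma \ref{l:parts}, and then Lemma \ref{l:forms}(ii) to the odd function $h-h^\rr$, whose energy is at most $4\EE(h)$. With \eqref{e:kappa} this gives
\[\phi_n(a_*)^2\kappa_\Lambda^2=\langle\phi_n,(I-P)h\rangle_\pi^2\le C\,\EE(\phi_n)\,\EE(h)=C\,\EE(\phi_n)\,\kappa_\Lambda,\]
where $C=C(k,R)$. Hence $\pi(a_*)\Pr_{a_*}[T_{a_*}^+=\infty]\le\kappa_\Lambda\le C\EE(\phi_n)/\phi_n(a_*)^2\to0$, and $a_*$ is recurrent.

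\subsection{From the walk to the contracted graph}

Suppose that $a_*$, and hence every state, is recurrent. Let $K$ be the set of $4k$-narrow vertices. By Lemma \ref{l:narrow}(ii) and K\"onig's lemma, the graph induced on $K$ has finite components. Choose finite sets $V_n\uparrow V$, containing $o$, which do not split any of these components. Put
\[\Lambda_n:=\{a\in\Omega:a_0\in V_n\},\qquad h_n:=h_{\Lambda_n},\qquad u_n:=h_n+h_n^\rr.\]
By \eqref{e:kappa} we have $\EE(u_n)\le4\EE(h_n)\to0$. In particular $h_n(a)\to1$ whenever $\delta(a,a_*)<\infty$. Lemma \ref{l:connect} then gives $\liminf_n u_n(a)\ge1$ for every $a$. The same holds for $\tilde u_n(a)$, which is a fixed finite average of values of $u_n$.

Let $\ell_n:=\ell_{u_n}$. It is finitely supported, and $\sum_e\ell_n(e)^2\to0$ by Lemma \ref{l:forms}(i). For any ray $\eta$ from $o$, telescoping the finitely supported function $\tilde u_n$ along $\eta$ gives
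\begin{equation}\label{e:length}
\sum_{e\in\eta}\ell_n(e)\ge\tilde u_n(\eta_0,\ldots,\eta_k)\ge\frac34
\end{equation}
for large $n$. This is uniform in $\eta$, because $\Omega_o$ is finite.

We claim that $\ell_n$ vanishes on the edges of $Z$ which do not meet $B(o,6k)$. Let $x\notin B(o,6k)$ be $R$-narrow, and let $\gamma\in\TT$ start at $x$. Since $R\ge10k$ we have $B(x,6k)\subseteq K$, so this ball is either contained in $V_n$ or disjoint from it. In the first case $h_n$ is harmonic at all states lying in the ball, and Lemma \ref{l:narrow}(i) applies to both $\gamma$ and $\gamma^\rr$. In the second case $h_n$ vanishes at all these states. Either way $\nabla u_n(\gamma)=\nabla h_n(\gamma)-\nabla h_n(\gamma^\rr)=0$. By Lemma \ref{l:heavy} no vertex of $K$ is heavy, so $\nabla\tilde u_n(\gamma)=0$ too. The claim follows.

Reset $\ell_n$ to zero on the finitely many edges which meet $B(o,6k)$. Now $\ell_n$ vanishes on $Z$. Since $\ell_n\to0$ pointwise, \eqref{e:length} shows that for large $n$ every ray from $o$ still has $\ell_n$-length at least $1/2$. Let $F_n(x)$ be the infimum of the $\ell_n$-lengths of rays from $x$. Then $F_n(o)\ge1/2$, and $|F_n(x)-F_n(y)|\le\ell_n(\{x,y\})$ for $x\sim y$. Also $F_n$ is finitely supported, since deleting finitely many edges from $G$ leaves only finitely many vertices in finite components. By Fact \ref{f:dirichlet}, applied to $F_n/F_n(o)$, the graph $G/Z$ is recurrent. \qed

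\section{Proof of Theorem \ref{thm:transitive}}\label{s:transitive}

Suppose that one of the two walks has a recurrent class $\CC\subseteq\PP_k$. We show that the SRW is recurrent. Let $P$ be the kernel on $\CC$, and $\pi$ its stationary measure.

Let $H$ be the group of automorphisms of $G$ which preserve $\CC$. An automorphism which maps one state of $\CC$ into $\CC$ belongs to $H$. Since $\mathrm{Aut}(G)$ has finitely many orbits on $\PP_k$, it follows that $H$ has finitely many orbits on $\CC$. As in \cite{hermon}, we invoke the ratio limit theorem for irreducible recurrent chains \cite{Derman}:
\[\frac{\pi(a)}{\pi(b)}=\lim_{t\to\infty}\frac{\sum_{i\le t}P^i(a,a)}{\sum_{i\le t}P^i(b,b)}.\]
It shows that $\pi$ is $H$-invariant. So the non-zero values of $\pi(a)P(a,b)$ are bounded below.

By Lemma \ref{l:cover} we may choose for each $x\in V$ a state $a^x\in\CC$ which ends at $x$. There are finitely many $H$-orbits of pairs of states in $\CC$ with adjacent last vertices. Hence there is $L$ such that whenever $x\sim y$, some sequence of at most $L$ transitions leads from $a^x$ to $a^y$. As the degrees are bounded, each transition is used by a bounded number of pairs $(x,y)$. By the Cauchy--Schwarz inequality, $F(x):=f(a^x)$ satisfies $\DD(F)\le C\EE(f)$ for all finitely supported $f$ on $\CC$. Take $a_*=a^o$ and $f=h_\Lambda$, and let $\Lambda\uparrow\CC$. By \eqref{e:kappa} and Fact \ref{f:dirichlet}, the SRW is recurrent. \qed

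\section{Proof of Theorem \ref{thm:counter}}\label{s:counter}

\subsection{The vertex $k$-NBRW as a perturbation of the SRW}

Let $G[N]$ be the graph on $V\times\Z_N$ in which $(x,i)\sim(y,j)$ iff $x\sim y$. For $N\ge4k+4$ it satisfies $\vkk$, as all degrees exceed $k$. It also satisfies $\vk$. Indeed, given two intersecting self-avoiding paths of length $k$, join the projection of the end of the first to that of the start of the second by a path in $G$ whose length is between $k+2$ and $2k+3$. Then lift its interior vertices to distinct vertices which lie on neither of the given paths.

For a path $\gamma$ of length $k$ in $G$ put
\[n(\gamma,y):=|\{j<k:\gamma_j=y\}|,\qquad \beta(\gamma):=\frac{|\{j<k:\gamma_j\sim\gamma_k\}|}{\deg\gamma_k},\qquad\epsilon:=\frac1N.\]
The last $k+1$ vertices of the vertex $k$-NBRW on $G[N]$ are distinct. So if they project to $\gamma$, the \emph{projected walk} $(X_t)$ on $G$ moves to $y\sim\gamma_k$ with probability
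\begin{equation}\label{e:projected}
\frac1{\deg\gamma_k}\cdot\frac{1-\epsilon\,n(\gamma,y)}{1-\epsilon\,\beta(\gamma)}\ \ge\ \frac1{2\deg\gamma_k}.
\end{equation}

We call $G$ a \emph{strip} if it contains a triangle and has the following structure.
\begin{itemize}
\item The set $V$ is partitioned into finite \emph{layers} $V_n$, $n\in\Z$. Edges join equal or consecutive layers, and any two consecutive layers induce a connected graph.
\item An automorphism $\tau$ maps $V_n$ onto $V_{n+1}$ for every $n$.
\item A function $\zeta:V\to\R$, the \emph{height}, is harmonic for the SRW, and $\zeta\circ\tau-\zeta$ is a positive constant.
\end{itemize}
If $G$ is a strip, then $G[N]$ has linear growth, so the SRW on it is recurrent. The rule \eqref{e:projected} defines a finite irreducible chain on $\PP_k/\tau$. Hence $\zeta(X_t)/t$ converges a.s.\ to a constant $v_N$ which does not depend on the initial state. The next lemma is proved in \S\ref{s:drift}.

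\begin{lemma}\label{l:drift}
Let $(Y_t)$ be the SRW on a strip $G$, with $Y_0$ chosen in $V_0$ with probability proportional to its degree. Then
\[\lim_{N\to\infty}N^pv_N=\frac1p\,\E\big[\beta(Y_0,\ldots,Y_k)^p\,(\zeta(Y_k)-\zeta(Y_0))\big]\]
holds for $p=1$. If $G$ is regular, it holds also for $p=2$.
\end{lemma}

\subsection{Proof of Part (i) of Theorem \ref{thm:counter}}

It suffices to find a strip for which one of these limits is non-zero, and which is a Cayley graph if $k\ge3$. Indeed, if $G$ is the Cayley graph of a group $H$ with generators $S$, then $G[N]$ is that of $H\times\Z_N$ with generators $S\times\Z_N$.

\emph{The case $k=2$.} Let $V_n$ consist of a triangle $x_n,y_n,z_n$ and a leaf attached to $x_n$, and join $z_n$ to $x_{n+1}$. The degrees of $x_n,y_n,z_n$ are $4,2,3$. Give them the heights $5n,5n+1,5n+2$, and give the leaf the height $5n$. This height function is harmonic.

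Here $\beta=(1+\Ind{Y_0\sim Y_2})/\deg Y_2$. The term $1$ contributes nothing, by reversibility and harmonicity. The degrees in a layer add up to $10$. Summing over the six orderings $(u,v,v')$ of a triangle, we find
\[\lim_NNv_N=\frac1{10}\sum_{(u,v,v')}\frac{\zeta(v')-\zeta(u)}{\deg v\,\deg v'}=\frac1{10}\Big(\frac36+0-\frac38\Big)=\frac1{80}.\]

\emph{The case $k\ge3$.} Let $G_0$ be the $5$-regular graph on $\Z\times\Z_2\times\Z_2$ with the edges
\[(n,i,j)\sim(n,i+1,j),\qquad (n,i,j)\sim(n+1,j,l)\quad(l\in\Z_2),\]
and let $\zeta(n,i,j):=n$. One automorphism of $G_0$ flips $i$ in even layers and $j$ in odd layers. Another flips $j$ in even layers and $i$ in odd layers. They commute, and conjugation by the shift $\tau$ exchanges them. The resulting group $\Z_2^2\rtimes\Z$ acts simply transitively. So $G_0$ is a Cayley graph with identity $o=(0,0,0)$, and $\zeta$ is a homomorphism.

Let $A$ be the adjacency matrix of $G_0$, and $S$ the set of neighbors of $o$. The symmetry $z\mapsto z^{-1}$ gives
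\begin{equation}\label{e:inverse}
\sum_{z\in S}A^r(o,z)\zeta(z)=0\qquad(r\ge0).
\end{equation}
Put $\Phi(r,s):=\sum_{y,z\in S}A^r(o,y)A^s(y,z)\zeta(z)$. Trivially $\Phi(0,s)=0$, and \eqref{e:inverse} gives $\Phi(1,s)=\Phi(r,0)=0$.

The set $S$ consists of $o'=(0,1,0)$, two vertices of height $1$, and two of height $-1$. Within $S$, the vertex $o'$ is adjacent to both vertices of height $1$, the two vertices of height $-1$ are adjacent to each other, and there are no other edges. Thus $A^2(o,o')=2$, while $A^2(o,y)=1$ for the other $y\in S$, and
\[\Phi(2,1)=2\cdot2-1-1=2.\]

To make this term dominate, let $G$ be the Cartesian product of $G_0$ with the hypercube $\Z_2^m$. It is a strip and a Cayley graph, of degree $d=m+5$. We identify $G_0$ with $G_0\times\{0\}$. Let $p_i$ be the $i$-step kernel of the SRW on $G$, and $Q$ the adjacency matrix of the hypercube. Then
\begin{equation}\label{e:product}
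p_i\big((y,\xi),(z,\xi')\big)=d^{-i}\sum_{r=0}^i\binom ir A^r(y,z)\,Q^{i-r}(\xi,\xi').
\end{equation}
Reverse time in Lemma \ref{l:drift}, and use the fact that $\zeta(Y_t)$ is a martingale. This gives
\begin{align*}
-2d^2\lim_NN^2v_N&=\E_o\Big[\Big(\sum_{i=1}^k\Ind{Y_i\sim o}\Big)^2\zeta(Y_k)\Big]\\
&=2\sum_{1\le i<j\le k}\ \sum_{y,z\sim o}p_i(o,y)\,p_{j-i}(y,z)\,\zeta(z),
\end{align*}
where the terms with $i=j$ vanished by \eqref{e:inverse} and \eqref{e:product}. Only $z\in S$ contribute. The neighbors $y$ of the form $(o,\xi)$ contribute zero, by the same two identities.

For $y,z\in G_0$, \eqref{e:product} reads $p_i(y,z)=\sum_{r\le i}c_{i,r}A^r(y,z)$, where $0\le c_{i,r}\le2^kd^{-r}$ and $c_{i,i}=d^{-i}$. So the last display equals
\[2\sum_{1\le i<j\le k}\ \sum_{r\ge2,\,s\ge1}c_{i,r}\,c_{j-i,s}\,\Phi(r,s)\ \ge\ 4d^{-3}-C(k)\,d^{-4}.\]
Indeed, the terms with $(r,s)=(2,1)$ are non-negative, the one with $(i,j)=(2,3)$ contributes $4d^{-3}$, and all other terms have $r+s\ge4$. The bound is positive for large $m$. \qed

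\subsection{Proof of Part (ii) of Theorem \ref{thm:counter}}

Fix a strip $G$ and $N\ge4k+4$ with $v_N\ne0$. Number the layers so that the projected walk drifts towards layer $-\infty$. Let $\chi(j)$ be the maximum, over initial states, of the probability that it ever climbs $j$ layers above its initial position. There are finitely many states modulo $\tau$, so $\chi(j)\to0$. Fix $j_0$ with $\chi(j_0)\le1/2$.

Let $M$ be large. In a rooted binary tree, replace each edge by a copy of the layers $1,\ldots,M$ of $G$. Join the parent to all of layer $1$, and the child to all of layer $M$. Call the resulting graph $G'$, and call the vertices of the original tree \emph{nodes}. The graph $G'[N]$ has bounded degree and satisfies $\vk$ and $\vkk$. It contains a binary tree with edges subdivided a bounded number of times, so the SRW on it is transient.

Consider the projected walk on $G'$. By \eqref{e:projected}, each step to a neighbor has probability at least some $c_0>0$ which does not depend on $M$. In particular nodes are visited infinitely often. While the state lies within one copy and the current vertex is in the layers $2,\ldots,M-1$, the walk moves as on $G$. Suppose that the walk is at a node $x$ other than the root, with any history, and follow it until its next visit to a node.

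This excursion ends at the parent of $x$ with probability at least some $c_1>0$ which does not depend on $M$. Indeed, a bounded number of prescribed steps puts the state inside the copy which leads to the parent, with the current vertex in layer $M-j_0$. From there the walk reaches layer $1$ before layer $M$ with probability at least $1/2$. It then steps to the parent with probability at least $c_0$.

The excursion ends at a child of $x$ with probability at most $\chi(M-k-1)/c_0$. To see this, consider its visits to layer $1$ of the two copies which lead to the children. Each is followed by a step to $x$ with probability at least $c_0$, so their expected number is at most $1/c_0$. To reach a child, the walk must climb from one of these visits to layer $M$ without returning to layer $1$. Conditioning on the first $k$ steps of such a climb bounds its probability by $\chi(M-k-1)$.

Choose $M$ with $\chi(M-k-1)/c_0\le c_1/2$. Then from any node other than the root, and given any history, the next different node visited is the parent with probability at least $2/3$. So the root is a.s.\ visited infinitely often. Hence the vertex $k$-NBRW on $G'[N]$ a.s.\ visits some state infinitely often, and thus enters a recurrent class. By Lemma \ref{l:cover} it visits every vertex infinitely often. \qed

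\appendix

\section{Technical proofs}

\subsection{Proof of Lemma \ref{l:heavy}}\label{s:heavy}

Let $\rho$ be a self-avoiding path of length $k$ from $v$. Let $Y'$ be the union of $Y$ with the edges of $\rho$, so that $|Y'|\le3k$. If $\sigma$ is a trail from $v$ of length between $1$ and $k$ which avoids $Y'$, then $\rho^\rr\sigma$ is a trail of length at least $k+1$. By $\sk$ the trail $\sigma$ can be extended, and if its length is $k$ then $\sigma\in\Omega_v$.

We may therefore run a walk from $v$ which always picks a uniform unused edge, stopping it after $k$ steps or when it crosses an edge of $Y'$. Each step from a vertex $x$ has probability at most $1/\max(1,\deg x-k)\le(k+1)/\deg x$. So each trajectory is at most $(k+1)^k$ times as likely as for the SRW. By reversibility, the SRW from $v$ crosses a given edge at a given step with probability at most $2/\deg v$. Hence our walk crosses $Y'$ with probability at most $6k^2(k+1)^k/\deg v\le1/2$. It follows that
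\[\frac12\le\frac{(k+1)^k}{\deg v}\sum_{a\in\Omega_v\text{ avoiding }Y'}q(a),\]
and \eqref{e:q} gives the first claim. Applying it three times produces a $k$-tripod. \qed

\subsection{Proof of Lemma \ref{l:drift}}\label{s:drift}

Let $p=1$, or let $p=2$ and $G$ be regular. Write
\[-\log(1-\epsilon\beta(\gamma))=(p-1)\,\epsilon\beta(\gamma)+\epsilon^p\psi_\epsilon(\gamma),\]
where $\psi_\epsilon$ is analytic in $\epsilon$ near $0$ and $\psi_0=\beta^p/p$. Give the step from $\gamma\in\PP_k$ to $y\sim\gamma_k$ the weight
\[\frac{1-\epsilon\,n(\gamma,y)}{\deg\gamma_k}\exp\Big\{(p-1)\,\epsilon\beta(\gamma)+\lambda\psi_\epsilon(\gamma)+\theta\big(\zeta(y)-\zeta(\gamma_k)\big)\Big\}.\]
These weights define a finite matrix indexed by $\PP_k/\tau$. It is primitive, because $G$ is connected and contains a triangle. The logarithm $\Psi(\epsilon,\lambda,\theta)$ of its Perron eigenvalue is analytic near the origin. It is the exponential growth rate of the total weight of the paths of length $t$, counted modulo $\tau$. For $\lambda=\epsilon^p$ and $\theta=0$ the weights are the probabilities \eqref{e:projected}, and so
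\[v_N=\partial_\theta\Psi(\epsilon,\epsilon^p,0),\qquad\epsilon=1/N.\]

We claim that for $\epsilon=1/N$ and $\lambda=\theta=0$, the weights of a path $(x_0,\ldots,x_t)$ and of its reversal agree up to a factor bounded independently of $t$. This is clear for the product of the inverse degrees. Up to a bounded factor, the product of the terms $1-\epsilon n$ is $N^{-t}$ times the number of lifts of the path to $G[N]$ in which any $k+2$ consecutive vertices are distinct. That number is invariant under reversal. Finally, if $G$ is $d$-regular, the sum of $\beta$ along the path is, up to a bounded error,
\[d^{-1}\big|\{(i,j):0<j-i\le k,\ x_i\sim x_j\}\big|,\]
which is invariant as well. This proves the claim.

Reversal changes the sign of $\zeta(x_t)-\zeta(x_0)$. So the claim gives $\Psi(\epsilon,0,\theta)=\Psi(\epsilon,0,-\theta)$, and $\partial_\theta\Psi(\epsilon,0,0)=0$. By the mean value theorem in $\lambda$,
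\[\lim_NN^pv_N=\partial_\lambda\partial_\theta\Psi(0,0,0).\]
For $\epsilon=0$, the function $\Psi$ is the limiting normalized log-moment generating function of two additive functionals of the SRW. By the Perron--Frobenius theorem the convergence is uniform in a complex neighborhood of the origin. We may thus differentiate to get
\[\partial_\lambda\partial_\theta\Psi(0,0,0)=\lim_{t\to\infty}\frac1t\sum_{s=0}^{t-k}\mathrm{Cov}\big(\psi_0(Y_s,\ldots,Y_{s+k}),\,\zeta(Y_t)-\zeta(Y_0)\big).\]
Modulo $\tau$, the law of the SRW path is stationary and invariant under time reversal. As $\zeta$ is harmonic, its increments after time $s+k$ and before time $s$ have conditional mean zero, given $(Y_s,\ldots,Y_{s+k})$ modulo $\tau$. Each covariance therefore equals $\E[\psi_0(Y_0,\ldots,Y_k)(\zeta(Y_k)-\zeta(Y_0))]$, which is the asserted limit. \qed

\end{document}
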